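\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bW}{\mathbf W}
\newcommand{\bD}{\mathbf D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fd}{\mathfrak d}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent{\sc Step}~#1.}

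\begin{document}
\title[Wiener densities and determinantal tails]{Wiener Densities and Determinantal Tails for Brownian Polymers under Geometric Area Tilts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give sharp forms of the absolute continuity and maximal estimates of Caputo, Ioffe and Wachtel for non-colliding Brownian paths above a wall with area tilts $a\lambda^{j-1}$, for every $\lambda>1$. The increments of the top $k$ paths have a bounded density with respect to Wiener measure, uniformly in the size of the system. For the limiting ensemble we find the optimal exponential rate in this bound. Although no determinantal formula is known for the model, the joint density of the top $k$ paths far from the wall is asymptotic to a squared determinant of Airy functions, uniformly on the Weyl chamber. This gives, up to a factor $1+o(1)$, the upper tail of every path and of its maximum over an interval of any length.
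\end{abstract}
\maketitle

\section{Introduction, Notation and Results}

\subsection{Area-tilted line ensembles and their regularity}
Non-intersecting Brownian paths with geometrically growing area tilts were proposed in \cite{CIW1} as a model for the level lines of a Solid-On-Solid surface above a wall. A single path gives the Ferrari--Spohn diffusion \cite{FS}, and equal tilts give a determinantal process \cite{IVW}. With unequal tilts the Karlin--McGregor formula does not apply. Using the resampling methods of \cite{CH}, Caputo, Ioffe and Wachtel \cite{CIW2} proved tightness and constructed an infinite Brownian-Gibbs ensemble. Their main theorem contains two quantitative statements about it: a comparison with independent Brownian bridges, and a bound on maxima. The purpose of this paper is to find the sharp form of both.

Much has been learnt in the meantime. Free and zero boundary conditions have the same limit \cite{DLZ,CG}, the Gibbs states are classified \cite{BCG}, and correlations decay exponentially for large $\lambda$ \cite{GW}. The results closest to ours concern tails. Caputo and Ganguly \cite{CG} showed that the logarithm of the upper tail of the top path has the same leading order as for the Ferrari--Spohn diffusion. For the $k$-th path, bounds of the form $C\exp(-cM^{3/2})$ at height $\lambda^{-(k-1)/3}M$ appear in \cite{CG,BCG}. Tail bounds for discrete models are proved in \cite{HKS,CHKS}. We know of no earlier bound on the Wiener density of this ensemble. For the Airy line ensemble, quantitative Brownian comparison is due to \cite{Ham,CHH}, and boundedness of the density to Dauvergne \cite{Dau}.

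Our method borrows from the theory of atoms. There, the decay of the electron density is controlled by the ionization energy \cite{HO}, and the ground state factorizes when one electron moves far away \cite{LS,CHO}. We treat the top paths as the departing electrons. Two new difficulties arise: all estimates must be uniform in the number of paths, and the departing paths still interact through the hard constraint. Uniformity comes from dimension-free inequalities for log-concave measures. Log-concavity was applied to other line ensembles by Wu \cite{Wu}.

\subsection{Organization of the paper}
The model and the facts we take from \cite{CIW2} are in Subsections~\ref{sub:model} and~\ref{sub:known}. The results are stated in Subsections~\ref{sub:res1} and~\ref{sub:res2}. Section~\ref{sec:gs} collects estimates on ground states. Sections~\ref{sec:ac}, \ref{sec:det} and~\ref{sec:max} deal with absolute continuity, determinantal asymptotics and maxima, in this order. Subsection~\ref{sub:open} lists open questions.

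\subsection{Brownian measures and polymer measures}\label{sub:model}
Fix $a>0$ and $\lambda>1$, and set
\[
a_j=a\lambda^{j-1},\qquad b_j=\sqrt{2a_j},\qquad V_k(x)=\sum_{j=1}^ka_jx_j,\qquad \bbA_k^+=\{x_1>\dots>x_k>0\}.
\]
For $x\in\bbR^k$, the symbol $\bP^x$ stands for the law of, and the expectation over, a Brownian motion $B$ in $\bbR^k$ started at $x$. On paths $\omega:[0,T]\to\bbR^k$ we also use the measure $\bW_{k,T}=\int\bP^x\dd x$ and the normalized bridge laws $\mathbf\Gamma^{x,y}$. The set of paths that stay in $\bbA_k^+$ during $[0,T]$ is $\Omega^+_{k,T}$.

The polymer measure $\bbP^{x,y}_{n;\ell,r}$ is the law of $n$ Brownian bridges from $x$ to $y$ on $[\ell,r]$, restricted to stay in $\bbA_n^+$, weighted by $\exp(-\int_\ell^rV_n(X(t))\dd t)$ and normalized. Its limit as $x,y\to0$ is the zero boundary measure $\bbP^0_{n;\ell,r}$. Integrating the unnormalized weights over $x,y\in\bbA_n^+$ and then normalizing gives the free boundary measure $\bbP_{n;\ell,r}$. We write $X^{(k)}=(X_1,\dots,X_k)$.

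Constants $c,C>0$ may depend on $a,\lambda$ and on parameters declared fixed. They never depend on $n$.

\subsection{Tightness and the limiting ensemble}\label{sub:known}
We use three facts from \cite{CIW2}.
\begin{itemize}
\item[(F1)] Polymer measures with general tilts, a floor and a ceiling increase stochastically when the floor, the ceiling or the boundary values are raised, or the tilts are lowered. The same monotonicity in floor, ceiling and tilts holds for free boundary conditions (Lemma~2.2 there).
\item[(F2)] For each $\chi>0$, the mean of $X_1(0)$ under $\bbP_{n;\ell,r}$ and $\bbP^0_{n;\ell,r}$ is bounded uniformly in $n$, $\ell\le-\chi$ and $r\ge\chi$ (Theorem~1.2 there, from \cite{CIW1}).
\item[(F3)] As $n,-\ell,r\to\infty$, the measures $\bbP^0_{n;\ell,r}$ increase and converge weakly to a stationary law $\bbP$. It is Brownian-Gibbs: given the rest of the configuration, the top $k$ paths on an interval follow the polymer measure with floor $X_{k+1}$ (Theorems~1.4 and~1.5 there).
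\end{itemize}
By \cite{CG}, $\bbP$ is also the limit of the free measures. The two estimates of \cite[Theorem~1.4]{CIW2} that we improve read as follows. For fixed $k,T$, any $M>0$ and any event $E$ determined by $X^{(k)}$ on $[0,T]$,
\begin{gather}
\bbP(E)\le\frac CM+C(M)\sup_{x,y\in\bbA_k^+:\ x_1,y_1<M}\mathbf\Gamma^{x,y}(E),\label{eq:old1}\\
\bbP\Big(\max_{[0,T]}X_k>\lambda^{-(k-1)/3}M\Big)\le\frac CM.\label{eq:old2}
\end{gather}

\subsection{Bounded Wiener densities}\label{sub:res1}
Let $E_n(a)$ be the lowest Dirichlet eigenvalue of $-\frac12\Delta+V_n$ on $\bbA_n^+$. The results are expressed through the energy of the top path,
\begin{equation}\label{eq:mu}
\mu=\lim_{n\to\infty}\big(E_n(a)-E_{n-1}(a\lambda)\big),\qquad \nu_k=\mu\sum_{j=1}^k\lambda^{2(j-1)/3}.
\end{equation}
The limit exists and is finite by Lemma~\ref{lem:mu}. The first theorem replaces tightness of the increments, away from the endpoints, by domination by Wiener measure.

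\begin{theorem}\label{thm:finite}
For every $\chi>0$ there is $C_\chi$ such that, for all $n>k\ge1$, $T>0$, $\ell\le-\chi$, $r\ge T+\chi$ and all Borel sets $E$ of paths on $[0,T]$,
\[
\bbP_{n;\ell,r}\big(X^{(k)}-X^{(k)}(0)\in E\big)\le C_\chi\,e^{\nu_kT}\,\bP^0(E).
\]
The same bound holds for $\bbP^0_{n;\ell,r}$.
\end{theorem}

In the limit the prefactor disappears and the rate can be made optimal.

\begin{theorem}\label{thm:ac}
Under $\bbP$, the vector $X^{(k)}(0)$ has a density $\rho_k$, and the restriction of $X^{(k)}$ to $[0,T]$ has a density $\fp_{k,T}$ with respect to $\bW_{k,T}$. There is $\beta_k\in[c\lambda^{2k/3},\nu_k]$ such that, for all $T>0$,
\begin{equation}\label{eq:ac}
\fp_{k,T}(\omega)\le e^{\beta_kT}\sqrt{\rho_k(\omega(0))\,\rho_k(\omega(T))}.
\end{equation}
The density $R_{k,T}$ of $X^{(k)}-X^{(k)}(0)$ with respect to $\bP^0$ satisfies
\begin{equation}\label{eq:rate}
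\|R_{k,T}\|_\infty\le e^{\beta_kT}\quad\text{for all }T>0,\qquad \lim_{T\to\infty}\frac1T\log\|R_{k,T}\|_\infty=\beta_k.
\end{equation}
\end{theorem}

The number $\beta_k$ is the limit of the variational expression \eqref{eq:beta}. The square root in \eqref{eq:ac} has $\bW_{k,T}$-integral at most one. Hence $\bbP(E)\le e^{\beta_kT}\sup_{x,y}\mathbf\Gamma^{x,y}(E)$, with no additive error, and \eqref{eq:old1} holds with $C(M)=e^{\beta_kT}$ for every $M$.

\subsection{Determinantal asymptotics and maxima}\label{sub:res2}
Given $\kappa>0$, define
\[
f(z)=\kappa\Ai\big((2a)^{1/3}(z-\mu/a)\big),\quad f_j(z)=\lambda^{(j-1)/6}f(\lambda^{(j-1)/3}z),\quad D_k(x)=\det[f_i(x_j)]_{i,j\le k}.
\]

\begin{theorem}\label{thm:det}
There is $\kappa=\kappa(a,\lambda)\in(0,\infty)$ such that, for every $k$ and suitable versions of the densities,
\begin{equation}\label{eq:det1}
\rho_k(x)=(1+o(1))\,D_k(x)^2\qquad\text{as }x_k\to\infty,\text{ uniformly in }x\in\bbA_k^+.
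\end{equation}
Moreover, for each $T_0$, as $\min_{[0,T]}\omega_k\to\infty$ and uniformly in $T\le T_0$ and $\omega\in\Omega_{k,T}^+$,
\begin{equation}\label{eq:det2}
\fp_{k,T}(\omega)=(1+o(1))\,D_k(\omega(0))\,e^{\nu_kT-\int_0^TV_k(\omega(t))\dd t}\,D_k(\omega(T)).
\end{equation}
\end{theorem}

The error is relative, and nothing is assumed about the gaps $x_j-x_{j+1}$. The infinitely many lower paths enter only through $\mu$ and $\kappa$, which are the same for all $k$.

To describe maxima, let $\fd(w)=\det[e^{-b_iw_j}]_{i,j\le k}$. For $S\ge0$ put $\cH_k(S)=I_k(S)/I_k(0)$, where
\[
I_k(S)=e^{-(a_1+\dots+a_k)S}\int\fd(\omega(0))\,\fd(\omega(S))\,\one\Big\{\omega_1>\dots>\omega_k\text{ on }[0,S],\ \max_{[0,S]}\omega_k>0\Big\}\,\bW_{k,S}(\mathrm d\omega).
\]

\begin{theorem}\label{thm:max}
Fix $k\ge1$ and let $\theta=\frac43\sqrt{2a}$. As $M\to\infty$,
\begin{align}
\bbP(X_1(0)>M)&\sim\frac{\kappa^2}{8\pi(2a)^{2/3}M}\exp\big(-\theta(M-\mu/a)^{3/2}\big),\label{eq:tail1}\\
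\bbP(X_k(0)>M)&\sim\prod_{1\le i<j\le k}\tanh^2\frac{(j-i)\log\lambda}{4}\ \prod_{j=1}^k\bbP\big(X_1(0)>\lambda^{(j-1)/3}M\big).\label{eq:tailk}
\end{align}
Furthermore, uniformly in $T\in[0,\infty)$,
\begin{equation}\label{eq:max}
\bbP\Big(\max_{[0,T]}X_k>M\Big)\sim1-\exp\Big(-\cH_k(TM)\,\bbP(X_k(0)>M)\Big).
\end{equation}
The limit $\cH_k^*=\lim_{S\to\infty}\cH_k(S)/S$ exists in $(0,\infty)$, and $\cH_1^*=4a$.
\end{theorem}

The Ferrari--Spohn tail has the form \eqref{eq:tail1} with $E_1(a)$ in place of $\mu$, and $\mu>E_1(a)$ by Lemma~\ref{lem:mu}. So the two tails, whose logarithms are equivalent by \cite{CG}, differ by a factor of order $\exp\big(2(\mu-E_1(a))\sqrt{2M/a}\big)$.

A Gumbel law for each path follows at once. Choose $m_T\to\infty$ with $\cH_k^*\,Tm_T\,\bbP(X_k(0)>m_T)=1$. Then \eqref{eq:tail1}--\eqref{eq:max} give, for every $u\in\bbR$,
\[
\lim_{T\to\infty}\bbP\Big(2(b_1+\dots+b_k)\sqrt{m_T}\,\big(\max_{[0,T]}X_k-m_T\big)\le u\Big)=\exp(-e^{-u}).
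\]

On the logarithmic scale the index $k$ need not be fixed. Set
\[
Y_k(t)=\lambda^{(k-1)/3}X_k(\lambda^{-2(k-1)/3}t),\qquad \theta_k=\theta\sum_{i=0}^{k-1}\lambda^{-i/2}.
\]

\begin{theorem}\label{thm:unif}
Uniformly in $k\ge1$, we have $\log\bbP(Y_k(0)>M)=-(\theta_k+o(1))M^{3/2}$ as $M\to\infty$, and
\[
\frac{\max_{[0,T]}Y_k}{(\theta_k^{-1}\log T)^{2/3}}\longrightarrow1\quad\text{in probability as }T\to\infty.
\]
\end{theorem}

In particular, for fixed $T>0$ and $k\to\infty$, the variable $\lambda^{(k-1)/3}\max_{[0,T]}X_k$ is asymptotic in probability to $(2k\log\lambda/(3\theta_\infty))^{2/3}$. Thus the constant in \eqref{eq:old2}, which is stated in \cite{CIW2} without dependence on $k$, has to grow with $k$. The upper bounds in \cite{CG,BCG} allow a factor of order $k$.

\section{Ground states of finite stacks}\label{sec:gs}

\subsection{Stochastic domination and log-concavity}
Fix $n$. For $0\le k<n$, let
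\[
H^k=\sum_{j=k+1}^n\Big(-\frac12\partial_j^2+a_jx_j\Big)
\]
act on $L^2(\bbA_{n-k}^+)$ with Dirichlet conditions. It describes the stack with the top $k$ paths removed. It has compact resolvent. Let $E^k$ be its lowest eigenvalue and $\Phi^k>0$ the normalized eigenfunction, extended by zero. Put $S_t^k=e^{-t(H^k-E^k)}$. For $k=n$ the space is $\bbR$ and $H^n=E^n=0$. Unmarked norms are $L^2$ norms or the associated operator norms.

By the Feynman--Kac formula and the spectral theorem, $\bbP^0_{n;\ell,r}$ converges as $-\ell,r\to\infty$ to the stationary law $\bbP_n$ whose $\bW_{n,T}$-density is
\begin{equation}\label{eq:Pn}
\one_{\Omega_{n,T}^+}\,\Phi^0(\omega(0))\,e^{TE^0-\int_0^TV_n(\omega)}\,\Phi^0(\omega(T));
\end{equation}
see \cite[Section~2.2]{CG}. By (F3), $\bbP_n$ increases and converges weakly to $\bbP$.

The chamber is convex and the potential is linear. By Pr\'ekopa's theorem, $e^{-tH^k}$ therefore preserves log-concavity, and its kernel and $\Phi^k$ are log-concave \cite[Section~6]{BL}. Hence $X(0)$ has a log-concave law under all our finite ensembles. Removing the top $j-1$ paths removes a ceiling, so (F1), (F2) and Brownian scaling give $\bbE X_j(0)\le C\lambda^{-j/3}$. A nonnegative log-concave variable $Z$ satisfies $\bbE Z^2\le2(\bbE Z)^2$. Consequently
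\begin{equation}\label{eq:mom}
\bbE X_j(0)^2\le C\lambda^{-2j/3},\qquad \bbE|X(0)|^2\le C.
\end{equation}
This holds under $\bbP_n$, and under $\bbP_{n;-s,s}$ and $\bbP^0_{n;-s,s}$ for $s$ bounded away from zero. The second bound also holds under $\bbP^{x,x}_{n;-s,s}$ if $x_1\le1/n$, since this measure is dominated by $\bbP^0_{n;-s,s}$ shifted up by $x_1$.

We quote two inequalities for a log-concave probability measure $\pi$ on $\bbR^n$. The first is the Poincar\'e inequality of \cite{KLS,Bob}, with a universal constant:
\[
\operatorname{Var}_\pi(F)\le C\int|x|^2\dd\pi\int|\nabla F|^2\dd\pi.
\]
The second is the HWI inequality of \cite{OV}. For a probability density $F$ relative to $\pi$,
\[
\int F\log F\dd\pi\le W_2(F\pi,\pi)\Big(4\int|\nabla\sqrt F|^2\dd\pi\Big)^{1/2},
\]
where $W_2$ is the quadratic Wasserstein distance. Measures supported on convex domains are covered by approximating the potential by smooth convex functions.

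\begin{lemma}\label{lem:overlap}
\begin{itemize}
\item[(i)] The spectral gap of $H^k$ is at least some $\fg>0$ independent of $k$ and $n$.
\item[(ii)] Let $\Theta\ge0$ be a unit vector in the form domain of $H^0$ with $\||x|\Theta\|<\infty$, and let $\alpha=\ip{\Theta}{(H^0-E^0)\Theta}$. Then
\[
\ip{\Theta}{\Phi^0}^2\ge1-\alpha/\fg,\qquad -\log\ip{\Theta}{\Phi^0}^2\le C\big(1+\||x|\Theta\|\big)\sqrt\alpha.
\]
\item[(iii)] If $\Theta$ is the Dirichlet ground state of $H^0$ on a convex open set $\cD\subset\bbA_n^+$, then
\[
\ip{\Theta}{\Phi^0}^2e^{-\alpha T}\le\bbP_n\big(X(t)\in\cD\text{ for all }t\in[0,T]\big)\le e^{-\alpha T}.
\]
\end{itemize}
\end{lemma}

For large $\lambda$, part (i) was obtained in \cite{GW} by a different method. Here it serves only as a tool.

\begin{proof}
Let $\pi=(\Phi^0)^2\dd x$. For smooth $\Theta$ compactly supported in the chamber,
\[
\ip{\Theta}{(H^0-E^0)\Theta}=\frac12\int|\nabla(\Theta/\Phi^0)|^2\dd\pi.
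\]
The Poincar\'e inequality and \eqref{eq:mom} give (i) for $k=0$, and scaling gives it for $k>0$. The first bound in (ii) follows from (i).

For the second bound take $F=(\Theta/\Phi^0)^2$. By Jensen's inequality,
\[
\ip{\Theta}{\Phi^0}=\int F^{-1/2}\,F\dd\pi\ge\exp\Big(-\frac12\int F\log F\dd\pi\Big).
\]
Now apply HWI with $W_2\le\||x|\Theta\|+\||x|\Phi^0\|$, and extend to general $\Theta$ by approximation.

The probability in (iii) is $\ip{\Phi^0}{e^{-T(H_\cD-E^0)}\Phi^0}$, where $H_\cD$ is the Dirichlet operator on $\cD$. So (iii) follows from the spectral theorem.
\end{proof}

\subsection{The energy of the top paths}
Put $\mu_{j,n}=E^{j-1}-E^j$ and $\nu_{k,n}=E^0-E^k$. By scaling, $\mu_{j,n}=\lambda^{2(j-1)/3}\mu_{1,n-j+1}$.

\begin{lemma}\label{lem:mu}
The sequence $\mu_{1,n}$ increases to a finite limit $\mu>E_1(a)$. Hence $\nu_{k,n}\uparrow\nu_k$.
\end{lemma}

\begin{proof}
Replace the first tilt by $u\in(0,a]$. Let $E(u)$ be the resulting lowest eigenvalue, and $m_n(u)$ the stationary mean of $X_1(0)$. By the variational principle, $E$ is concave and $m_n(u)$ is a supergradient at $u$.

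Clearly $E(u)\ge E^1$. Testing with a compactly supported approximation of $\Phi^1$, multiplied by a wide and distant bump in $x_1$, shows that $E(0+)=E^1$. Therefore
\[
\mu_{1,n}=\int_0^am_n(u)\dd u.
\]
By (F1), $m_n(u)$ increases with $n$. Comparison with the tilts $u\lambda^{j-1}$ and scaling give $m_n(u)\le Cu^{-1/3}$, which is integrable.

Finally, $\mu_{1,2}>E_1(a)$. Indeed, the unique ground state of two unconstrained positive paths, of energy $E_1(a)+E_1(a\lambda)$, does not vanish outside $\bbA_2^+$.
\end{proof}

\subsection{Lower paths under a ceiling}
For continuous $\psi:[0,t]\to(0,\infty)$, define an operator on $L^2(\bbA_{n-k}^+)$ by
\[
K_t^k[\psi]g(y)=\bP^y\Big[\one_{\Omega_{n-k,t}^+}\one\{B_1<\psi\text{ on }[0,t]\}\,e^{tE^k-\sum_ja_{k+j}\int_0^tB_j}\,g(B(t))\Big].
\]
Its kernel is nonnegative, increasing in $\psi$, and bounded by that of $S_t^k$. In particular $\|K_t^k[\psi]\|\le1$. These operators compose when time intervals are concatenated. Integrating out the lower paths first gives, for $x\in\bbA_k^+$,
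\begin{equation}\label{eq:FK}
(S_t^0g)(x,\cdot)=\bP^x\Big[\one_{\Omega_{k,t}^+}\,e^{t\nu_{k,n}-\int_0^tV_k(B)}\,K_t^k[B_k]\,g(B(t),\cdot)\Big].
\end{equation}
In the same way, \eqref{eq:Pn} shows that the $\bW_{k,T}$-density of $X^{(k)}$ under $\bbP_n$ is
\begin{equation}\label{eq:dens}
\fp^{n}_{k,T}(\omega)=\one_{\Omega_{k,T}^+}\,e^{T\nu_{k,n}-\int_0^TV_k(\omega)}\,\big\langle\Phi^0(\omega(0),\cdot),\,K_T^k[\omega_k]\,\Phi^0(\omega(T),\cdot)\big\rangle.
\end{equation}

For $g$ on $\bbA^+_{n-k}$ write $\|g\|_*=\|g\|+\sup_z\|g(z,\cdot)\|$, where $z$ is the top coordinate.

\begin{lemma}\label{lem:ceil}
Fix $k\ge0$. For $n>k$, $t\in[1,2]$ and $\psi\ge R\ge0$,
\[
\|K_t^k[\psi]g\|_*+\|S_t^kg\|_*\le C\|g\|,\qquad \|(S_t^k-K_t^k[\psi])g\|_*\le Ce^{-cR}\|g\|.
\]
\end{lemma}

\begin{proof}
Split off the top path $B=z+W$ as in \eqref{eq:FK}. The remaining paths contribute a contraction. If $B>0$ reaches $R$, then either $\osc_{[0,t]}W\ge R/2$ or $\int_0^tB\ge R/2$. Hence
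\begin{align*}
\|((S_t^k-K_t^k[\psi])g)(z,\cdot)\|&\le C\,\bP^0\Big[\big(e^{-aR/2}+\one\{\osc W\ge R/2\}\big)\|g(z+W(t),\cdot)\|\Big]\\
&\le Ce^{-cR}\,\bP^0\big[\|g(z+W(t),\cdot)\|^2\big]^{1/2}.
\end{align*}
Both the supremum and the $L^2(\mathrm dz)$ norm of the last factor are at most $\|g\|$. The first bound is proved in the same way, without the factor $e^{-cR}$.
\end{proof}

\section{Absolute continuity of ensembles of top paths}\label{sec:ac}

\subsection{Proof of Theorem~\ref{thm:finite}}
For free boundary conditions let $F_s=S_s^0\one$. This lies in $L^2$ for $s>0$, because the partition function is finite \cite[Appendix~A]{CIW1}. For zero boundary conditions let $F_s=S_s^0\delta_x$ with $x_1\le1/n$; the bound we obtain survives the weak limit $x\to0$.

In both cases $\ip{F_s}{\Phi^0}=:Z>0$ does not depend on $s$. With $\Theta=F_s/\|F_s\|$, the function $\Theta^2$ is the density of $X(0)$ in the ensemble on $[-s,s]$. Put
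\[
\varphi(s)=\log\big(\|F_s\|^2/Z^2\big)=-\log\ip{\Theta}{\Phi^0}^2\ge0.
\]
Then $-\varphi'(s)=2\ip{\Theta}{(H^0-E^0)\Theta}$. By \eqref{eq:mom} and Lemma~\ref{lem:overlap}(ii),
\[
\varphi(s)^2\le-C\varphi'(s)\qquad\text{for }s\ge\chi/2,
\]
where $C=C(\chi)$. So $(1/\varphi)'\ge1/C$ as long as $\varphi>0$. Whatever the value of $\varphi(\chi/2)$, it follows that $\varphi(s)\le2C/\chi$ for $s\ge\chi$.

Let $s=-\ell$ and $s'=r-T$. The density of $X^{(k)}$ on $[0,T]$ is given by \eqref{eq:dens} with $F_s,F_{s'}$ in place of the two copies of $\Phi^0$, divided by $\ip{F_s}{S_T^0F_{s'}}=\|F_{(r-\ell)/2}\|^2\ge Z^2$. It is therefore at most
\[
Z^{-2}e^{\nu_kT}\,\|F_s(\omega(0),\cdot)\|\,\|F_{s'}(\omega(T),\cdot)\|.
\]
Integrate over $\omega(0)$ with the increments held fixed. By the Cauchy--Schwarz inequality the result is at most $Z^{-2}e^{\nu_kT}\|F_s\|\|F_{s'}\|\le e^{2C/\chi}e^{\nu_kT}$. \qed

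\subsection{Proof of Theorem~\ref{thm:ac}}
Let $e_n(h)\ge0$ be the lowest Dirichlet eigenvalue of $H^k-E^k$ on $\{y\in\bbA_{n-k}^+:y_1<h\}$. With $\sigma=a_1+\dots+a_k$, define
\begin{equation}\label{eq:beta}
\beta_{k,n}=\nu_{k,n}-\inf_{h>0}\big(\sigma h+e_n(h)\big)\le\nu_k.
\end{equation}
Write points as $(x,y)\in\bbR^k\times\bbR^{n-k}$, and set $u_n(x)=\|\Phi^0(x,\cdot)\|$.

\step{1} {\bf Kinetic energy.} For almost every $x$, the function $\Phi^0(x,\cdot)$ satisfies the Dirichlet condition on $\{y_1<x_k\}$. Also $V_k(x)\ge\sigma x_k$. The identity $\nu_{k,n}=\ip{\Phi^0}{(H^0-E^k)\Phi^0}$ therefore gives
\begin{equation}\label{eq:kin}
\tfrac12\|\nabla u_n\|^2\le\tfrac12\|\nabla_x\Phi^0\|^2\le\beta_{k,n}.
\end{equation}
Integration by parts gives $1\le2\|x_k\Phi^0\|\|\partial_k\Phi^0\|$. So $\beta_{k,n}\ge c\lambda^{2k/3}$ by \eqref{eq:mom}.

By \eqref{eq:kin}, \eqref{eq:mom} and Rellich's theorem, $(u_n)$ is precompact in $L^2(\bbR^k)$. Since $u_n^2\dd x$ converges weakly, $\rho_k$ exists and $u_n\to\sqrt{\rho_k}$ in $L^2$.

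We note one more consequence. The density of $X_k(0)$ is at most half the $L^1$ norm of its derivative, hence at most $\|\partial_k\Phi^0\|\le\sqrt{2\nu_k}$. Thus, with $C$ independent of $k$,
\begin{equation}\label{eq:small}
\bbP(Y_k(0)\le\varepsilon)\le C\varepsilon.
\end{equation}

\step{2} {\bf Upper bound.} For a constant ceiling, $\|K_t^k[h]\|=e^{-te_n(h)}$. Approximating $\psi$ from above by step functions, we get
\[
\|K_T^k[\psi]\|\le\exp\Big((\beta_{k,n}-\nu_{k,n})T+\sigma\int_0^T\psi\Big).
\]
By \eqref{eq:dens}, $\fp^n_{k,T}(\omega)\le e^{\beta_{k,n}T}u_n(\omega(0))u_n(\omega(T))$. The product of the last two factors converges in $L^1(\bW_{k,T})$. This proves \eqref{eq:ac} with $\beta_k=\liminf_n\beta_{k,n}$. Integration over $\omega(0)$ gives the first part of \eqref{eq:rate}.

\step{3} {\bf Optimality.} Fix $k$ and $w\in(0,1)$. Choose $h=h_n$ within $w$ of the infimum in \eqref{eq:beta}. Since $\beta_{k,n}\ge0$, we have $\sigma h\le\nu_k+1$. Consider
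\[
\cD=\prod_{j=1}^k\big(h+(k-j)w,\ h+(k-j+1)w\big)\times\{y\in\bbA_{n-k}^+:y_1<h\}\subset\bbA_n^+.
\]
Its ground state $\Theta$ is a product, with excess energy
\[
\alpha\le\frac{k\pi^2}{2w^2}+(\sigma k+1)w-\beta_{k,n}.
\]
By (F1), the $y$-marginal of $\Theta^2$ is dominated by $(\Phi^k)^2$. Hence $\Theta^2$ has a second moment bounded uniformly in $n$. Lemma~\ref{lem:overlap}(ii),(iii) now show that $X$ stays in $\cD$ during $[0,T]$ with $\bbP_n$-probability at least $c(w)e^{-\alpha T}$.

Let $E$ be the closed event that each of the top $k$ paths has oscillation at most $w$ on $[0,T]$, and let $\bar\beta=\limsup_n\beta_{k,n}$. We have shown that
\[
\bbP(E)\ge c(w)\exp\Big(T\Big(\bar\beta-\frac{k\pi^2}{2w^2}-(\sigma k+1)w\Big)\Big).
\]
For $w'>w$, a path from $0$ with oscillation at most $w$ stays in one of finitely many intervals of length $w'$. So $\bP^0(E)\le C(w,w')\exp(-k\pi^2T/(2w'^2))$. Use $\|R_{k,T}\|_\infty\ge\bbP(E)/\bP^0(E)$, and let $T\to\infty$, then $w'\downarrow w$, then $w\downarrow0$. This gives $\liminf_TT^{-1}\log\|R_{k,T}\|_\infty\ge\bar\beta$. Hence $\beta_{k,n}\to\beta_k$ and \eqref{eq:rate} holds. \qed

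\section{Top paths far from the wall}\label{sec:det}
In this section $k$ is fixed, and all estimates are uniform in $n>k$. For $j\le k$ let
\[
A_j(z)=A_{j,n}(z)=\Ai\big((2a_j)^{1/3}(z-\mu_{j,n}/a_j)\big),\qquad v_j=-A_j'/A_j.
\]
Then $\frac12A_j''=(a_jz-\mu_{j,n})A_j$. The classical asymptotics $\Ai(z)\sim e^{-\frac23z^{3/2}}/(2\sqrt\pi z^{1/4})$ hold in a complex sector. They give, as $z\to\infty$,
\begin{equation}\label{eq:airy}
v_j(z)\sim b_j\sqrt z,\qquad v_j'(z)\sim\frac{b_j}{2\sqrt z},\qquad \frac{A_j(z+w/\sqrt z)}{A_j(z)}\to e^{-b_jw},
\end{equation}
the last one locally uniformly in $w\in\mathbb C$.

Fix $L$, independent of $n$, such that on $[L,\infty)$ we have $a_jz-\mu_{j,n}\ge1$ and $v_j\ge1\ge v_j'\ge0$. On $(-\infty,L)$ we redefine $A_j$ by setting $v_j=v_j(L)$. Then $A_j$ is positive, $C^1$ and log-concave on $\bbR$. For $x\in\bbA_k^+$ put
\[
h_k(x)=\frac{\Phi^0(x,\cdot)}{\prod_{j\le k}A_j(x_j)}\in L^2(\bbA_{n-k}^+),\qquad G(x)=\frac{\det[A_i(x_j)]_{i,j\le k}}{\prod_{j\le k}A_j(x_j)}.
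\]

\begin{proposition}\label{prop:fact}
We have $\sup_x\|h_k(x)\|\le C$. There are numbers $\kappa_n\to\kappa\in(0,\infty)$, independent of $k$, such that with $\kappa^{(k)}=\prod_{j\le k}\lambda^{(j-1)/6}\kappa_{n-j+1}$,
\[
\|h_k(x)-\kappa^{(k)}G(x)\Phi^k\|=o(G(x))\qquad\text{as }x_k\to\infty,
\]
uniformly in $x\in\bbA_k^+$ and $n>k$. Moreover $G(x)>0$ when $x_k$ is large.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:det}}
The functions $\kappa^{(k)}\det[A_i(x_j)]$ converge to $D_k$ as $n\to\infty$, locally uniformly on $\{x_k\ge L\}$. Since $u_n\to\sqrt{\rho_k}$, Proposition~\ref{prop:fact} gives \eqref{eq:det1}.

The number $\ip{\Phi^k}{K_T^k[\psi]\Phi^k}$ is the probability that the stationary stack of paths $k+1,\dots,n$ stays below $\psi$. By Lemma~\ref{lem:ceil} and a union bound, it lies between $1-C(T_0+1)e^{-c\min\psi}$ and $1$. Inserting the proposition in \eqref{eq:dens} gives the analogue of \eqref{eq:det2} for $\fp^n_{k,T}$, uniformly in large $n$. This is a pair of inequalities between measures on an open set $\{\min\omega_k>R\}$, so it passes to the weak limit. \qed

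\smallskip
In the same way, the bound $\|h_k\|\le C$ yields a global estimate, with $A_j=A_{j,\infty}$:
\begin{equation}\label{eq:global}
\fp_{k,T}(\omega)\le Ce^{\nu_kT}\prod_{j\le k}A_j(\omega_j(0))\,e^{-a_j\int_0^T\omega_j}\,A_j(\omega_j(T)).
\end{equation}

\subsection{Scheme of proof of Proposition~\ref{prop:fact}}
Under $\bQ^x$, let $\xi_1,\dots,\xi_k$ be independent diffusions started at $x$, with
\[
\mathrm d\xi_j=\mathrm dW_j-v_j(\xi_j)\dd t.
\]
Let $\zeta$ be the exit time of $\xi$ from $\bbA_k^+$, and $\tau_R^j$ the hitting time of $R$ by $\xi_j$. Put $U(x)=\sum_j\big(a_jx_j-\mu_{j,n}-A_j''(x_j)/(2A_j(x_j))\big)$. This function is bounded on $\bbA_k^+$ and vanishes when $x_k>L$. Since $S_t^0\Phi^0=\Phi^0$, formula \eqref{eq:FK} and Girsanov's theorem give
\begin{equation}\label{eq:rep}
h_k(x)=\bQ^x\Big[\one\{\zeta>\tau\}\,e^{-\int_0^\tau U(\xi)}\,K_\tau^k[\xi_k]\,h_k(\xi(\tau))\Big]
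\end{equation}
for constant $\tau$.

Formula \eqref{eq:rep} also holds for $\tau=\tau_R^k$ when $x_k\ge R\ge L$. Indeed, by optional stopping it holds for $\tau\wedge t$. Before $\tau\wedge\zeta$ we have $V_k-\nu_{k,n}\ge1$. In the form \eqref{eq:FK}, the contribution of $\{\tau>t\}$ thus has norm at most $e^{-t}\sup u_n$. This tends to zero, because $u_n$ is bounded by \eqref{eq:FK} with $t=1$.

We measure the separation of a configuration by
\[
g_j(x)=\sqrt{x_j}\,(x_j-x_{j+1}),\qquad s(x)=\min\{x_k,\,g_1(x),\dots,g_{k-1}(x)\},
\]
and define $s$ in the same way for vectors of length $k-1$. After a lemma on the diffusions, the proof has four steps.

\step{1} The function $h_k$ is bounded.

\step{2} One path: $h_1(x)\to\kappa_n\Phi^1$, and $\kappa_n\to\kappa>0$.

\step{3} Separated paths: $h_k(x)-\kappa^{(k)}\Phi^k\to0$ as $s(x)\to\infty$.

\step{4} Clustered paths: $\bQ^x(\zeta>1)\sim G(x)$, and surviving paths are separated at time $1$.

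\subsection{Estimates on the auxiliary diffusions}

\begin{lemma}\label{lem:diff}
\begin{itemize}
\item[(i)] Started from $z$, the diffusion $\xi_j$ stays in $[z/2,2z]$ during $[0,2]$ with probability at least $1-Ce^{-cz}$. There is a deterministic function $y=z+O(\sqrt z)$ such that $\sup_{[0,1]}|\xi_j-W_j-y|\to0$ in probability as $z\to\infty$.
\item[(ii)] For $z\ge R\ge L$ and $q\ge0$,
\[
\bQ^z\big[e^{-q\tau_R^j}\big]=\frac{A_j(z+q/a_j)A_j(R)}{A_j(z)A_j(R+q/a_j)}=\exp\Big(-\int_0^{q/a_j}\big(v_j(z+u)-v_j(R+u)\big)\dd u\Big).
\]
For fixed $R$ and $z\to\infty$, $\tau_R^j/\sqrt{2z/a_j}\to1$ in probability.
\item[(iii)] Let $j<k$, $r\ge0$, $x\in\bbA_k^+$ and $x_j\ge R$, with $R$ large. The probability that $g_j(\xi)\le r$ at some time before $\tau_R^j\wedge\tau_0^{j+1}$ is at most $e^{cr}(e^{-cg_j(x)}+e^{-R})$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose $|W_j|\le z/4$ on $[0,2]$. The drift is negative, so $\xi_j\le5z/4$. Then $v_j(\xi_j)\le C\sqrt z$, and $\xi_j\ge z/2$ for large $z$. For the second claim let $y'=-v_j(y)$ with $y(0)=z$. Apply Gronwall's lemma, using that $v_j'=o(1)$ on $[z/2,2z]$.

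(ii) The function $A_j(\cdot+q/a_j)/A_j$ is bounded on $[R,\infty)$. There it is an eigenfunction of the generator with eigenvalue $q$, which gives the formula. For $q=u\sqrt{a_j/(2z)}$ the right side tends to $e^{-u}$, by \eqref{eq:airy}.

(iii) Let $\cL$ be the generator of $(\xi_j,\xi_{j+1})$. For $0\le z'\le z$ put $d=z-z'$ and $F=\exp(-c\sqrt z\,d)$. Differentiation gives
\[
\frac{\cL F}F\le c\sqrt z\Big(\Big(1+\frac d{2z}\Big)v_j(z)-v_{j+1}(z')\Big)+2c^2z.
\]
Since $b_{j+1}>b_j$, we can choose $c,\delta>0$ so that the right side is negative for $d\le\delta z$ and $z$ large. For $d>\delta z$ and $z$ large, $\cL F\le Cz\exp(-c\delta z^{3/2})\le e^{-z}$. On the other hand, $\cL e^{-z}=(\frac12+v_j(z))e^{-z}\ge e^{-z}$.

Thus $F-e^{-z}$ is a bounded supermartingale along the pair until the first of the three times in the statement. At that time the mean of $F$ is at most $e^{-cg_j(x)}+e^{-R}$. Markov's inequality completes the proof.
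\end{proof}

\subsection{Step 1: boundedness}
We use induction on $k$, starting from $h_0=\Phi^0=S_1^0\Phi^0$. Write $x=(x',z)$, so that
\begin{equation}\label{eq:peel}
h_k(x',z)=h_{k-1}(x')(z,\cdot)/A_k(z).
\end{equation}
Formula \eqref{eq:rep} for $h_{k-1}$ with $\tau=1$ and Lemma~\ref{lem:ceil} give $\|h_{k-1}(x')\|_*\le C$. So $\|h_k(x)\|\le C$ for $z\le L$. For $z>L$, use \eqref{eq:rep} with $\tau=\tau_L^k$.

\subsection{Step 2: one path}
Let $R$ be large, $x\ge2R$ and $\tau=\tau_R^1$. Then $h_1(x)=\bQ^x\big[K_\tau^1[\xi_1]\,h_1(R)\big]$. By Lemma~\ref{lem:diff}(ii),
\begin{equation}\label{eq:slow}
e^{-\fg}\,\bQ^x(\tau<1)\le\bQ^x[e^{-\fg\tau}]\le e^{-c\sqrt R}.
\end{equation}
On $\{\tau\ge1\}$, cut $[0,\tau]$ into intervals with integer left endpoints and lengths in $[1,2]$. Replace $K$ by $S$ one interval at a time. Lemma~\ref{lem:ceil}, the Markov property and Lemma~\ref{lem:diff}(i) give
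\[
\bQ^x\big[\|S_\tau^1-K_\tau^1[\xi_1]\|;\,\tau\ge1\big]\le C\,\bQ^x\Big[\sum_{0\le i<\tau}e^{-c\xi_1(i)}\Big]\le Ce^{-cR}.
\]
The last inequality holds because the drift is at most $-1$, so the expected number of integer times spent in any unit interval is bounded. Combining this with \eqref{eq:slow}, Step~1 and Lemma~\ref{lem:overlap}(i), we get
\[
\|h_1(x)-\ip{h_1(R)}{\Phi^1}\Phi^1\|\le Ce^{-c\sqrt R}\qquad(x\ge2R).
\]
So $h_1(x)$ converges as $x\to\infty$ to $\kappa_n\Phi^1$ for some $\kappa_n\in[0,C]$, and
\begin{equation}\label{eq:one}
\|h_1(x)-\kappa_n\Phi^1\|\le Ce^{-c\sqrt x}.
\end{equation}

Let $\kappa$ be a limit point of $(\kappa_n)$, and let $A=A_{1,\infty}$. By \eqref{eq:one},
\begin{equation}\label{eq:kappa}
\bbP(X_1(0)>M)=\big(\kappa+O(e^{-c\sqrt M})\big)^2\int_M^\infty A(x)^2\dd x.
\end{equation}
This determines $\kappa$, so $\kappa_n\to\kappa$.

To show that $\kappa>0$, fix $n\ge2$ and $R\ge L$. Let $\Psi$ be the ground state of $H^1$ on $\{y_1<R\}$, with excess energy $e_n(R)$. Note that $e_n(R)\to0$ as $R\to\infty$. The kernel of $K_\tau^1[\xi_1]$ dominates that of the self-adjoint operator $K_\tau^1[R]$. By Lemma~\ref{lem:diff}(ii), for $x\ge R$,
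\[
\|\Phi^0(x,\cdot)\|\ge A_{1,n}(x)\,\bQ^x\big[e^{-e_n(R)\tau}\big]\ip{h_1(R)}{\Psi}=c(n,R)\,A(x+\varepsilon),
\]
where $c(n,R)>0$ and $\varepsilon=(e_n(R)+\mu-\mu_{1,n})/a$. Since $\bbP$ dominates $\bbP_n$, for large $M$ we obtain
\[
\bbP(X_1(0)>M)\ge c'(n,R)\,e^{-C\varepsilon\sqrt M}\int_M^\infty A(x)^2\dd x.
\]
Choosing first $n$ and then $R$ large makes $\varepsilon$ arbitrarily small. This contradicts \eqref{eq:kappa} if $\kappa=0$.

\subsection{Step 3: separated paths}
We prove by induction that
\begin{equation}\label{eq:sep}
\|h_k(x)-\kappa^{(k)}\Phi^k\|\to0\qquad\text{as }s(x)\to\infty.
\end{equation}
The case $k=1$ is \eqref{eq:one}. Let $k\ge2$, $x=(x',x_k)$ and $\xi'=(\xi_1,\dots,\xi_{k-1})$.

By Lemma~\ref{lem:diff}(i),(iii), $\min_{[0,1]}s(\xi')\to\infty$ in probability as $s(x')\to\infty$. Apply \eqref{eq:rep} to $h_{k-1}$ with $\tau=1$. The induction hypothesis and Lemma~\ref{lem:ceil} give $\|h_{k-1}(x')-\kappa^{(k-1)}\Phi^{k-1}\|_*\to0$. By \eqref{eq:peel},
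\begin{equation}\label{eq:atL}
\big\|h_k(x',L)-\kappa^{(k-1)}\Phi^{k-1}(L,\cdot)/A_k(L)\big\|\to0\qquad\text{as }s(x')\to\infty.
\end{equation}

Now let $s(x)\to\infty$ and $\tau=\tau_L^k$. For $j<k$ we have $x_j/a_j\ge\lambda x_k/a_k$. By Lemma~\ref{lem:diff}(ii), for each fixed $R$, with probability tending to one $\tau<\tau_R^j$ for all $j<k$. That is, the $k$-th path comes down while the others are still high. Lemma~\ref{lem:diff}(iii), with $R$ arbitrarily large, then shows that $\bQ^x(\zeta>\tau)\to1$ and that $s(\xi'(\tau))\to\infty$ in probability.

By \eqref{eq:rep}, \eqref{eq:atL} and Step~1,
\[
h_k(x)=\kappa^{(k-1)}\,\bQ^{x_k}\Big[K_\tau^k[\xi_k]\frac{\Phi^{k-1}(L,\cdot)}{A_k(L)}\Big]+o(1)=\kappa^{(k-1)}\frac{\Phi^{k-1}(x_k,\cdot)}{A_k(x_k)}+o(1).
\]
The second equality is \eqref{eq:rep} for the top path of the stack $k,\dots,n$. By \eqref{eq:one} and scaling, the last quotient equals $\lambda^{(k-1)/6}\kappa_{n-k+1}\Phi^k+o(1)$. This proves \eqref{eq:sep}.

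\subsection{Step 4: clustered paths}

\begin{lemma}\label{lem:cluster}
As $x_k\to\infty$, uniformly in $x\in\bbA_k^+$, we have $\bQ^x(\zeta>1)\sim G(x)$. Conditionally on $\{\zeta>1\}$, both $s(\xi(1))$ and $\min_{[0,1]}\xi_k$ tend to infinity in probability.
\end{lemma}

This lemma completes the proof of Proposition~\ref{prop:fact}. Indeed, take $\tau=1$ in \eqref{eq:rep}. The integrand is bounded by Step~1. Conditionally on $\{\zeta>1\}$, it equals $\kappa^{(k)}\Phi^k+o(1)$ in probability, by \eqref{eq:sep} and Lemma~\ref{lem:ceil}.

\begin{proof}
It suffices to consider a sequence of pairs $(n,x)$ with $x_k\to\infty$ along which every $g_j(x)$ converges in $[0,\infty]$. Link $j$ to $j+1$ if this limit is finite, and call $j$ a \emph{break} otherwise. This divides $\{1,\dots,k\}$ into clusters $J$. Let $z_J=\min_{j\in J}x_j$, and write $x_j=z_J+w_j/\sqrt{z_J}$ for $j\in J$. The $w_j$ are bounded. Put
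\[
\Delta_J(w)=\prod_{i,j\in J,\ i<j}(w_i-w_j),\qquad p_J(w)=e^{\sum_{j\in J}b_jw_j}\det[e^{-b_iw_j}]_{i,j\in J}.
\]
We use two known facts. For ordered $w$, the number $p_J(w)$ is the probability that independent Brownian motions with drifts $-b_j$, started at $w$, never meet \cite{BBO}. By the Harish-Chandra--Itzykson--Zuber formula \cite{IZ}, $p_J/\Delta_J$ extends to an entire function that is strictly positive on $\bbR^J$.

\smallskip\noindent\emph{The determinant.} We claim that
\begin{equation}\label{eq:Gprod}
G(x)\sim\prod_Jp_J(w).
\end{equation}
Write $z_j=z_J$ for $j\in J$. Let $w$ vary over a bounded subset of $\mathbb C^k$, with the $A_i$ given by the Airy formula. By \eqref{eq:airy}, a permutation $\pi$ contributes to $G$ the term $\operatorname{sgn}(\pi)\big(\prod_je^{(b_j-b_{\pi(j)})w_j}+o(1)\big)N_\pi$, where
\[
N_\pi=\prod_j\frac{A_{\pi(j)}(z_j)}{A_j(z_j)}=\prod_{i<k}\frac{\prod_{j:\,\pi(j)>i}r_i(z_j)}{\prod_{j>i}r_i(z_j)},\qquad r_i=\frac{A_{i+1}}{A_i}.
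\]
For large $z$ we have $(\log r_i)'(z)\le-c\sqrt z$. As the $z_j$ are non-increasing in $j$, each quotient on the right is at most $1$.

If $\pi$ preserves every cluster, then $N_\pi=1$. Otherwise $\{j:\pi(j)>i\}\ne\{j:j>i\}$ for some break $i$. The $i$-th quotient is then at most $r_i(z_i)/r_i(z_{i+1})\le e^{-cg_i(x)}\to0$. Hence $G\to\prod_Jp_J$ locally uniformly on $\mathbb C^k$.

Both sides vanish when two coordinates in one cluster agree. By Cauchy's formula, the convergence persists after division by $\prod_J\Delta_J$. The limiting quotient is positive on $\bbR^k$, which proves \eqref{eq:Gprod}.

\smallskip\noindent\emph{One cluster.} Fix $J$ and drop it from the notation. Let $\cE(t)$ be the event that the paths of $J$ do not meet during $[0,t]$. The rescaled paths $\hat\xi_j(t)=\sqrt z(\xi_j(t/z)-z)$ converge on bounded time intervals to Brownian motions with drifts $-b_j$.

For ordered $y$, let $q_z(y)$ be the probability that $\hat\xi$, started from $y$, has no collision up to time $z-1$. Then $q_z(y)\to p(y)$. The upper bound follows by looking only at $[0,S]$ and letting $S\to\infty$. For the lower bound, the gaps of the limiting process at a large time $S$ are large with high probability. Lemma~\ref{lem:diff}(i),(iii) then makes a later collision unlikely.

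We need this convergence with a relative error, even when $\Delta(w)\to0$. The density of $\hat\xi$ on $[0,1]$ with respect to $\bP^w$ is
\[
\Lambda_z=\prod_{j\in J}\frac{A_j(z+B_j(1)/\sqrt z)}{A_j(z+w_j/\sqrt z)}\exp\Big(-\frac1{2z}\int_0^1\frac{A_j''}{A_j}\big(z+B_j(t)/\sqrt z\big)\dd t\Big).
\]
Log-concavity and $A_j''/A_j=v_j^2-v_j'\ge0$ give $\Lambda_z\le e^{C|B(1)-w|}$. On bounded sets of paths, $\Lambda_z-\Lambda\to0$ uniformly, where $\Lambda$ is the density for the constant drifts $-b_j$.

Let $\bD^w$ be the law of Dyson's Brownian motion on $[0,1]$. Its density with respect to $\bP^w$ is $\one\{\text{no collision}\}\Delta(B(1))/\Delta(w)$, and it is the eigenvalue process of $\operatorname{diag}(w)$ plus a Hermitian Brownian motion \cite{Gra}. For bounded $w$ these laws are tight. By the Karlin--McGregor formula and \cite{IZ}, the density of $B(1)$ under $\bD^w$ is at most $C\Delta(y)^2e^{-|y|^2/4}$. Thus $\Lambda_z/\Delta(B(1))$ and $\Lambda/\Delta(B(1))$ are bounded in $L^2(\bD^w)$. By the Markov property and uniform integrability,
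\[
\frac{\bQ^x(\cE(1))-p(w)}{\Delta(w)}=\bD^w\Big[\frac{\Lambda_z\,q_z(B(1))-\Lambda\,p(B(1))}{\Delta(B(1))}\Big]\to0.
\]
Since $p/\Delta\ge c$ on bounded sets,
\begin{equation}\label{eq:onecl}
\bQ^x(\cE(1))\sim p(w),\qquad \bQ^x(\cE(1/z))\le C\Delta(w)\le C\,\bQ^x(\cE(1)).
\end{equation}
The same $L^2$ bound shows that $\sup_{[0,1]}|\hat\xi|$ is tight conditionally on $\cE(1/z)$.

\smallskip\noindent\emph{All clusters.} Let $\mathfrak m(\xi)$ be the minimum of the following quantities:
\begin{gather*}
\min_{[0,1]}\xi_j-x_j/2\quad(j\le k),\qquad \sqrt{x_{j+1}}\,|\xi_j(1)-\xi_{j+1}(1)|\quad(j<k),\\
\sqrt{x_{j+1}}\,\min_{[0,1]}(\xi_j-\xi_{j+1})\quad(j\text{ a break}).
\end{gather*}
Then $\mathfrak m(\xi)\to\infty$ in $\bQ^x$-probability. For the first two kinds this follows from Lemma~\ref{lem:diff}(i), since $W_j(1)-W_{j+1}(1)$ has a bounded density. For the third kind it follows from part (i) if $x_j>2x_{j+1}$, and from parts (i) and (iii) otherwise.

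Now condition on $\bigcap_J\cE_J(1/z_J)$. The clusters remain independent. Couple the conditioned process with an unconditioned copy $\tilde\xi$ by using the same noise for cluster $J$ after time $1/z_J$. Since $v_j$ is non-decreasing, $|\xi_j-\tilde\xi_j|$ does not increase after that time. So $\sqrt{x_j}\sup_{[0,1]}|\xi_j-\tilde\xi_j|$ is tight, and hence so is $\mathfrak m(\xi)-\mathfrak m(\tilde\xi)$.

Thus $\mathfrak m(\xi)\to\infty$ in conditional probability. By \eqref{eq:onecl}, this remains true conditionally on $\bigcap_J\cE_J(1)$. This last event contains $\{\zeta>1\}$, and its intersection with $\{\mathfrak m>0\}$ is contained in $\{\zeta>1\}$. Therefore $\bQ^x(\zeta>1)\sim\prod_J\bQ^x(\cE_J(1))\sim G(x)$, by \eqref{eq:Gprod} and \eqref{eq:onecl}. On $\{\zeta>1\}$, both $s(\xi(1))$ and $\min_{[0,1]}\xi_k$ are large when $\mathfrak m$ is large, which gives the second claim.
\end{proof}

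\section{Maxima of the limiting line ensemble}\label{sec:max}
In the first two subsections $k$ is fixed. We write
\[
\pi_M(T)=\bbP\Big(\max_{[0,T]}X_k>M\Big),\qquad N(M)=M^{-k/2}\prod_{j\le k}f_j(M)^2.
\]

\subsection{Short intervals}

\begin{lemma}\label{lem:short}
\begin{itemize}
\item[(i)] As $M\to\infty$, $\pi_M(S/M)/N(M)\to I_k(S)<\infty$, uniformly for bounded $S\ge0$.
\item[(ii)] Fix $T_0$. Let $E_i$ be the event that $X_k$ exceeds $M$ somewhere in $[i/M,(i+1)/M]$. For large $M$ and $1\le i\le T_0M$, we have $\bbP(E_0\cap E_i)\le Ce^{-ai}N(M)$.
\end{itemize}
\end{lemma}

\begin{proof}
By log-concavity,
\begin{equation}\label{eq:tangent}
A_j(z)\le A_j(M)e^{-v_j(M)(z-M)}\qquad(z\in\bbR).
\end{equation}

(i) Substitute $\omega(t)=M+(w+W(Mt))/\sqrt M$, with $w\in\bbR^k$ and $W$ a standard Brownian motion. The Jacobian is $M^{-k/2}$. Fix $(w,W)$. By \eqref{eq:det2} and \eqref{eq:airy}, $\fp_{k,S/M}(\omega)/\prod_jf_j(M)^2$ converges, uniformly in $S\le S_0$, to $e^{-(a_1+\dots+a_k)S}\fd(w)\fd(w+W(S))$ times the indicator of ordering.

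Let $W^*=\sup_{[0,S_0]}|W|$. On the event in question every $w_j$ exceeds $-W^*$. By \eqref{eq:global} and \eqref{eq:tangent}, the integrand is at most
\[
Ce^{CW^*}\prod_je^{-c(w_j+W^*)}\one\{w_j>-W^*\}.
\]
This is integrable, so dominated convergence applies.

(ii) Put $t=(i+1)/M$ and use \eqref{eq:global}. Each of the $k$ paths must exceed $M$ in both intervals, and the resulting integral factorizes. Write the $j$-th path as $z+W$, and set
\[
m_0=\max_{[0,1/M]}W,\qquad m_1=\max_{[t-1/M,t]}W-W(t),\qquad v=v_j(M).
\]
The constraints are $z>M-m_0$ and $z+W(t)>M-m_1$. By \eqref{eq:tangent}, the $j$-th factor is at most
\[
\frac{A_j(M)^2}{v}\,e^{-a_jMt}\ \bP^0\Big[\exp\Big(vm_0+vm_1+a_jtm_0-a_j\int_0^tW\Big)\Big].
\]
Since $v\le C\sqrt M$ and $t\le T_0+1$, the expectation is bounded by H\"older's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:max}}
The identities of Andr\'eief and Cauchy give
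\[
I_k(0)=\int_{\bbA_k^+}\fd(w)^2\dd w=\det\Big[\frac1{b_i+b_j}\Big]=\prod_j\frac1{2b_j}\prod_{i<j}\Big(\frac{b_j-b_i}{b_j+b_i}\Big)^2.
\]
Apply Lemma~\ref{lem:short}(i) with $S=0$. For $k=1$ it gives $\bbP(X_1(0)>M)\sim f(M)^2/(2b_1\sqrt M)$, which is \eqref{eq:tail1}. It follows that $f_j(M)^2/(2b_j\sqrt M)\sim\bbP(X_1(0)>\lambda^{(j-1)/3}M)$. As $b_j/b_i=\lambda^{(j-i)/2}$, the case of general $k$ is \eqref{eq:tailk}.

Put $p=\pi_M(0)$. Lemma~\ref{lem:short}(i) says that $\pi_M(S/M)/p\to\cH_k(S)$. In particular $\cH_k$ is non-decreasing and at least $1$. It suffices to prove \eqref{eq:max} along sequences $T=T_M$ of the following three types.

\smallskip\noindent\emph{The product $TM$ is bounded.} This case is Lemma~\ref{lem:short}(i).

\smallskip\noindent\emph{$T$ is bounded and $TM\to\infty$.} We use the double sum method of Pickands \cite{Pic}. Let $S\ge1$ and $S'\ge0$ be integers. For an upper bound, cover $[0,T]$ by blocks of length $S/M$. For a lower bound, take blocks of that length separated by gaps $S'/M$, and use Bonferroni's inequality with Lemma~\ref{lem:short}(ii). This gives
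\[
\frac{\cH_k(S)-C\sum_{i>S'}ie^{-ai}}{S+S'}\le\liminf\frac{\pi_M(T)}{TMp}\le\limsup\frac{\pi_M(T)}{TMp}\le\frac{\cH_k(S)}S.
\]
Take $S'=0$ and $S\to\infty$. We find that $\cH_k^*$ exists and is finite, and that $\pi_M(T)/(TMp)\to\cH_k^*$. Taking $S=1$ and $S'$ large shows that $\cH_k^*>0$. This proves \eqref{eq:max} in the present case.

\smallskip\noindent\emph{$T\to\infty$.} We follow the approach of Aldous and Brown \cite{AB}. Apply Lemma~\ref{lem:overlap} to $\cD=\{x\in\bbA_n^+:x_k<M\}$. For fixed large $M$ the excess energies are bounded in $n$, since $\pi_M(1)<1$. Let $\alpha=\alpha(M)$ be a limit point. By Theorem~\ref{thm:ac} the maximum has no atoms under $\bbP$, so for all $t>0$,
\[
1-e^{-\alpha t}\le\pi_M(t)\le1-e^{-\alpha t}+\frac\alpha\fg e^{-\alpha t}\le\Big(1+\frac1{\fg t}\Big)(1-e^{-\alpha t}).
\]
Take $t$ fixed and use the previous case, then let $t\to\infty$. This shows that $\alpha\sim\cH_k^*Mp$. Now take $t=T$. We obtain $\pi_M(T)\sim1-e^{-\alpha T}$ with $\alpha T\sim\cH_k(TM)p$, which is \eqref{eq:max}.

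\smallskip
Finally, Girsanov's theorem gives $\cH_1(S)=\bP^0\big[\exp\big(2b_1\max_{t\le S}(B(t)-b_1t)\big)\big]$. The reflection formula for this maximum gives $\cH_1(S)\sim2b_1^2S=4aS$. \qed

\subsection{Proof of Theorem~\ref{thm:unif}}
Constants in this subsection do not depend on $k$.

\step{1} {\bf Upper bounds.} For $k\ge m$, removing the top $k-m$ paths and rescaling shows that the process $Y_k$ is stochastically dominated by $Y_m$. For fixed $m$, Theorem~\ref{thm:max} gives
\[
\log\bbP\Big(\max_{[0,1]}Y_m>M\Big)=-(\theta_m+o(1))M^{3/2}.
\]
Since $\theta_m\uparrow\theta_\infty<\infty$, the upper bound in this relation is uniform in the index. Together with a union bound over unit intervals, it gives both upper bounds in the theorem.

\step{2} {\bf Lifting one path.} The cheapest way for a single path to reach height $M$ is the profile
\[
P_M(t)=\big(\sqrt M-\sqrt{a/2}\,|t|\big)_+^2,\qquad \int\Big(\frac12P_M'^2+aP_M\Big)\dd t=\theta M^{3/2};
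\]
compare the tangent method of \cite{GH}. Fix $\delta>0$. Let $I$ be the support of $P_{(1+\delta)M}$, and let $\psi(t)=P_{(1+\delta)^2M}(t/\sqrt\lambda)$. Consider one polymer on $I$ with tilt $a$, zero boundary values, floor $0$ and ceiling $\psi$. We claim that for $M\ge M_*>0$ it lies above $P_M$ with probability at least
\begin{equation}\label{eq:lift}
c(\delta,M_*)\exp\big(-(1+\delta)^2\theta M^{3/2}\big).
\end{equation}

By scale invariance there is a small $\eta=\eta(\delta)$ such that every nonnegative path within $\eta M$ of $P_{(1+\delta)M}$ on $I$ lies between $P_M$ and $\psi$. The partition function relative to the Brownian excursion is at most one. So it suffices to bound from below the excursion expectation of $e^{-a\int X}$ on this tube.

The excursion is the modulus of a three-dimensional Brownian bridge $\mathsf b$. The Cameron--Martin formula and symmetry show that the tube has probability at least
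\[
\exp\Big(-\frac12\int P_{(1+\delta)M}'^2\Big)\operatorname{Prob}\Big(\sup_I|\mathsf b|\le\eta M\Big).
\]
As $|I|\le C\sqrt M$, the last factor is at least $c(\delta,M_*)$. On the tube, the area exceeds that of $P_{(1+\delta)M}$ by at most $C\eta M^{3/2}$. This proves \eqref{eq:lift} for small $\eta$.

\step{3} {\bf Lifting the stack.} Fix a small $\varepsilon>0$. By \eqref{eq:small}, $Y_j(0)$ is unlikely to be small, uniformly in $j$. By \eqref{eq:rate} and $\nu_j\le C\lambda^{2j/3}$, the increments of $Y_j$ on a unit interval have Wiener density at most $C$. Hence there is $M_*>0$ with $\bbP(Y_j\ge P_{M_*}\text{ on }\bbR)\ge1-\varepsilon$ for all $j$.

Choose $\delta$ so small that $r=(1+\delta)^2\lambda^{-1/3}<1$ and, for all $k$,
\[
(1+\delta)^2\,\theta\sum_{i=0}^{k-1}r^{3i/2}\le(1+\varepsilon)\theta_k.
\]
For large $M$ put $M_j=r^{k-j}M$. Let $j_0$ be the largest $j\ge1$ with $M_j\le M_*$, or $0$ if there is none. Then $k-j_0\le C\log M$.

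Call a time $t$ \emph{$j$-good} if $Y_j(\lambda^{2(j-1)/3}t+\cdot)\ge P_{M_j}$, and call every time $0$-good. Each time is $j_0$-good with probability at least $1-\varepsilon$. If $t$ is $(j-1)$-good, then in the coordinates of $Y_j$ centred at $t$, the ceiling of the $j$-th path is at least
\[
\lambda^{1/3}P_{M_{j-1}}(\lambda^{-2/3}\,\cdot)=P_{(1+\delta)^2M_j}(\cdot/\sqrt\lambda).
\]
Let $j>j_0$. By the Gibbs property and (F1), such a time is $j$-good with conditional probability at least \eqref{eq:lift}, taken at $M_j$. Here we condition on everything except the $j$-th path on the corresponding interval $I$. The product of these bounds over $j_0<j\le k$ is at least
\[
q=M^{-C}\exp\big(-(1+\varepsilon)\theta_kM^{3/2}\big).
\]
Thus $\bbP(Y_k(0)\ge M)\ge(1-\varepsilon)q$, which is the first lower bound.

For the second, take $M=((1-2\varepsilon)\theta_k^{-1}\log T)^{2/3}$. In the time scale of $Y_k$, all intervals used above have length at most $M^C$. So $[0,T]$ contains $N\ge TM^{-C}$ centres whose intervals are disjoint from those of the other centres. By Markov's inequality, with probability at least $1-2\varepsilon$ at least half of the centres are $j_0$-good.

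Now reveal the paths $j_0+1,\dots,k$ in turn. The conditional bound above shows that, on this event, the number of $k$-good centres dominates a binomial variable with parameters $\lceil N/2\rceil$ and $q$. Since $Nq\ge M^{-C}T^{\varepsilon}\to\infty$, we get $\bbP(\max_{[0,T]}Y_k\ge M)\ge1-2\varepsilon-o(1)$, uniformly in $k$. As $\varepsilon$ is arbitrary, the proof is complete. \qed

\subsection{Open questions}\label{sub:open}

\subsubsection{The constants}
We have no closed form for $\mu$, $\kappa$ or $\beta_k$, nor for $\cH_k^*$ when $k\ge2$. An algebraic description of the ensemble, as asked for in \cite{CIW2}, would have to reproduce Theorem~\ref{thm:det} at large heights.

\subsubsection{Level lines}
The tail bounds of \cite{HKS,CHKS} suggest asking for analogues of \eqref{eq:tailk} and \eqref{eq:max} for random walk ensembles and Solid-On-Solid level lines. Our use of log-concavity does not carry over directly to these lattice models.

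\end{document}
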